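\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsfonts,amsmath,enumitem,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\D}{\mathbb{D}}
\newcommand{\rad}{\operatorname{rad}}

\makeatletter
\renewcommand\section{\@startsection {section}{1}{\z@}%
  {-3.5ex \@plus -1ex \@minus -.2ex}{1.3ex \@plus.2ex}{\normalfont\large\scshape}}
\makeatother

\title{\vspace{-5ex}\bf\Large Curvature and limit discs of M\"obius transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper is about compositions of M\"obius transformations chosen from a finite set of self maps of the unit disc. Jacques and Short determined exactly when the images of the disc under such compositions fail to shrink to a point. We give a short, self-contained proof of their criterion, in which necessity and sufficiency both come from one elementary inequality for the curvatures of the image discs. We also use the underlying formula for the radius of an image disc to give short proofs of their two convergence theorems.
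\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of Jacques and Short \cite{JS}, which concerns nested discs of the kind that occur in the theory of continued fractions. Let $\D$ be the open unit disc, and let $\mathcal{M}(\D)$ consist of the M\"obius transformations $f$ with $f(\D)\subset\D$ and $f(\D)\neq\D$. A \emph{composition sequence} generated by a subset $\mathcal{F}$ of $\mathcal{M}(\D)$ is a sequence of compositions $F_n=f_1\dotsb f_n$ with every $f_n$ in $\mathcal{F}$. We take $F_0$ to be the identity.

The discs $F_n(\D)$ are nested, so their Euclidean radii $r_n$ decrease. The sequence $(F_n)$ is of \emph{limit-point type} if $r_n\to0$. Otherwise the closed discs $F_n(\overline{\D})$ intersect in a disc, and $(F_n)$ is of \emph{limit-disc type}. It is of \emph{limit-tangent type} if some point lies on the boundary of $F_n(\D)$ for all large $n$. The first result is \cite[Theorem~1.1]{JS}.

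\begin{theorem}\label{tangent}
If a composition sequence generated by a finite subset of $\mathcal{M}(\D)$ is of limit-disc type, then it is also of limit-tangent type.
\end{theorem}

To state the full criterion we need some notation. Let $f\in\mathcal{M}(\D)$. If $f(\D)$ is tangent to $\D$, then we write $\beta_f$ for the point of tangency and put $\alpha_f=f^{-1}(\beta_f)$; both points lie on $\partial\D$. If not, then we put $\alpha_f=0$ and $\beta_f=\infty$, so that an equation $\alpha_f=\beta_g$ can hold only when $f(\D)$ and $g(\D)$ are both tangent to $\D$. In either case, $\gamma_f=1/|f'(\alpha_f)|$. Given a sequence $(f_n)$, we abbreviate $\alpha_{f_n}$, $\beta_{f_n}$ and $\gamma_{f_n}$ to $\alpha_n$, $\beta_n$ and $\gamma_n$. Here is the main theorem, \cite[Theorem~1.2]{JS}.

\begin{theorem}\label{main}
Suppose that $F_n=f_1\dotsb f_n$, where the maps $f_n$ belong to a finite subset of $\mathcal{M}(\D)$. Then $(F_n)$ is of limit-disc type if and only if
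\begin{enumerate}[label=\emph{(\roman*)},leftmargin=24pt,topsep=2pt,itemsep=0pt]
\item $\alpha_n=\beta_{n+1}$ for all large $n$, and
\item $\displaystyle\sum_{n=1}^\infty\gamma_1\dotsb\gamma_n<+\infty$.
\end{enumerate}
\end{theorem}

The only earlier proof known to us is the one in \cite{JS}, which has two stages. First, Theorem~\ref{tangent} is obtained from a lemma on tangency of alternate discs, a regrouping of $(f_n)$ into blocks, and Lorentzen's theorem \cite{Lo1990} on compositions of analytic maps into a compact subset of $\D$. Second, the maps are transferred to a half-plane by changes of coordinates that vary with $n$, and the series in (ii) is identified by means of chordal derivatives.

We replace both stages by one inequality, which says that the increase in curvature $1/r_n-1/r_{n-1}$ is at least a constant divided by the modulus of $F_{n-1}'$ at a certain point, with equality in the tangent case. Bounded curvature therefore forces large derivatives. A M\"obius self map of $\D$ cannot have a large derivative far from $\partial\D$, or at two well separated points, and this gives (i). The case of equality and the chain rule give (ii). Theorem~\ref{tangent} then follows from (i).

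The idea of expressing the curvature of nested discs as a sum of positive terms goes back to Weyl \cite{We}, and it is standard in moment and interpolation problems; see \cite[Chapter~1]{Ak} and \cite{De}. For the limit-point and limit-disc alternative in the setting of Pringsheim's continued fractions, see \cite{Be2001}. The case of equality in our inequality is a coordinate-free form of the half-plane calculation in \cite[Section~3]{JS}. Our contribution is to apply the inequality to all discs, tangent or not, and to deduce the tangency from it.

Next we turn to convergence. M\"obius transformations act as isometries of the upper half-space $\mathbb{H}^3=\{z+tj: z\in\mathbb{C},\ t>0\}$, where $j=(0,0,1)$, with the hyperbolic metric $\rho$ of density $1/t$. We call $(F_n)$ a \emph{rapid-escape sequence} if $\sum\exp(-\rho(j,F_n(j)))<+\infty$. It \emph{converges ideally} to a point $q$ of $\mathbb{C}$ if $F_n(j)\to q$ in $\mathbb{R}^3$. We write $\rad E$ for the Euclidean radius of a disc $E$. The next two results are \cite[Theorems~1.5 and~1.6]{JS}; the first has no finiteness hypothesis.

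\begin{theorem}\label{escape}
Let $0<\delta<1$, and suppose that $f_n\in\mathcal{M}(\D)$ and $\rad f_n(\D)<\delta$ for every $n$. Then the compositions $F_n=f_1\dotsb f_n$ form a rapid-escape sequence.
\end{theorem}

\begin{theorem}\label{converge}
Suppose that $F_n=f_1\dotsb f_n$, where the maps $f_n$ belong to a finite subset of $\mathcal{M}(\D)$. Let $\mathcal{G}$ be the set of maps that occur infinitely often in $(f_n)$, and let $X=\{\alpha_f:f\in\mathcal{G}\}\cap\partial\D$. Then there is a point $q$ in $\overline{\D}$ to which $(F_n)$ converges both ideally and locally uniformly on $\overline{\D}\setminus X$. If $x\in X$, then $F_n(x)\to q$ precisely when $(F_n)$ is of limit-point type.
\end{theorem}

The proofs in \cite{JS} use estimates for distances to hyperbolic planes, the ball model of hyperbolic space, and a theorem of Aebischer \cite{Ae}. Ours rest on the fact that $\sum|F_n'(0)|$ converges, which we prove by fitting two disjoint discs inside a third. Extracting a convergent series from the decrease of the radii is a classical technique, found in the work of Hillam and Thron \cite{HT} and Lorentzen \cite{Lo2007}, and the ideal convergence in Theorem~\ref{converge} was already known from \cite{Lo2007}.

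We do not revisit the Hausdorff dimension calculations in \cite{JS}, which are applications of Theorem~\ref{main}.

\section{Curvatures of image discs}

In this section we prove the inequality behind Theorem~\ref{main}.

Let $F(z)=(az+b)/(cz+d)$, where $ad-bc=1$, and suppose that $F(\D)\subset\D$. The pole of $F$ lies outside $\overline{\D}$, so $|c|<|d|$. We have
\begin{equation}\label{difference}
F'(z)=\frac{1}{(cz+d)^2}\quad\text{and}\quad F(z)-F(w)=\frac{z-w}{(cz+d)(cw+d)}.
\end{equation}
We also need the familiar formula
\begin{equation}\label{radius}
\rad F(E)=\frac{s}{|cm+d|^2-s^2|c|^2},
\end{equation}
where $E\subset\D$ is a disc with centre $m$ and radius $s$. This is clear if $c=0$. Otherwise it follows from the equation $F(z)=a/c-1/(c(cz+d))$, because $z\mapsto1/z$ takes a disc with centre $u$ and radius $t<|u|$ to a disc of radius $t/(|u|^2-t^2)$.

Now suppose that $s<1$, and write $m=(1-s)\zeta$. Since $|m|+s\leq1$, we have $|\zeta|\leq1$. Moreover, $|\zeta|=1$ if and only if $E$ is tangent to $\D$, and then $\zeta$ is the point of tangency.

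\begin{lemma}\label{curvature}
With this notation,
\[
\frac{1}{\rad F(E)}-\frac{1}{\rad F(\D)}\geq\frac{1-s}{s\,|F'(\zeta)|},
\]
and equality holds if $E$ is tangent to $\D$.
\end{lemma}

\begin{proof}
Observe that $cm+d=(1-s)(c\zeta+d)+sd$. Hence
\[
|cm+d|^2=(1-s)|c\zeta+d|^2+s|d|^2-s(1-s)|c\zeta|^2.
\]
Subtracting $s^2|c|^2$, and using $|\zeta|\leq1$, we obtain
\[
|cm+d|^2-s^2|c|^2\geq(1-s)|c\zeta+d|^2+s(|d|^2-|c|^2),
\]
with equality if $|\zeta|=1$. Now divide by $s$ and apply \eqref{radius} to $E$ and to $\D$.
\end{proof}

\section{The criterion for limit-disc type}

In this section we prove Theorems~\ref{tangent} and~\ref{main}, beginning with the second.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f_n(\D)$ have radius $s_n$ and centre $(1-s_n)\zeta_n$. Each of $s_n$, $\zeta_n$, $\alpha_n$, $\beta_n$ and $\gamma_n$ takes only finitely many values, and $0<s_n<1$. Lemma~\ref{curvature}, with $F=F_{n-1}$ and $E=f_n(\D)$, gives
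\begin{equation}\label{step}
\frac{1}{r_n}-\frac{1}{r_{n-1}}\geq\frac{1-s_n}{s_n\,|F_{n-1}'(\zeta_n)|}.
\end{equation}
If $|\zeta_n|=1$, then equality holds and $\zeta_n=\beta_n=f_n(\alpha_n)$, so the chain rule gives
\begin{equation}\label{chain}
|F_{n-1}'(\beta_n)|=\gamma_n|F_n'(\alpha_n)|.
\end{equation}

Suppose that $(F_n)$ is of limit-disc type. Then $(1/r_n)$ converges, so $|F_{n-1}'(\zeta_n)|\to\infty$, by \eqref{step}. At any one point of $\D$ the derivatives $F_n'$ are bounded, by Cauchy's estimate, so $|\zeta_n|=1$ for all large $n$. Using \eqref{chain}, we see that $|F_n'(\beta_{n+1})|$ and $|F_n'(\alpha_n)|$ both tend to $\infty$. Therefore, by \eqref{difference},
\[
|\alpha_n-\beta_{n+1}|^2=\frac{|F_n(\alpha_n)-F_n(\beta_{n+1})|^2}{|F_n'(\alpha_n)|\,|F_n'(\beta_{n+1})|}\leq\frac{4}{|F_n'(\alpha_n)|\,|F_n'(\beta_{n+1})|}\to0.
\]
The left-hand side takes only finitely many values, so (i) holds.

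It remains to show that, given (i), limit-disc type is equivalent to (ii). For large $n$ we now have $\zeta_n=\beta_n=\alpha_{n-1}\in\partial\D$. Thus \eqref{chain} reads $|F_{n-1}'(\alpha_{n-1})|=\gamma_n|F_n'(\alpha_n)|$, and equality holds in \eqref{step}. Hence there is a constant $C>0$ such that, for large $n$,
\begin{equation}\label{product}
\frac{1}{|F_n'(\alpha_n)|}=C\gamma_1\dotsb\gamma_n\quad\text{and}\quad\frac{1}{r_{n+1}}-\frac{1}{r_n}=C\,\frac{1-s_{n+1}}{s_{n+1}}\,\gamma_1\dotsb\gamma_n.
\end{equation}
Summing the second equation, we conclude that $(1/r_n)$ is bounded if and only if (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tangent}]
By (i), we have $F_{n+1}(\alpha_{n+1})=F_n(\beta_{n+1})=F_n(\alpha_n)$ and $\alpha_n\in\partial\D$ for large $n$. So $F_n(\alpha_n)$ is eventually a single point, which lies on the boundary of $F_n(\D)$.
\end{proof}

The proof also gives the radius of the limit disc. If $\alpha_n=\beta_{n+1}$ for every $n\geq1$, then \eqref{product} holds with $C=1$ from the start, and
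\[
\frac{1}{r_n}=1+\sum_{k=1}^n\frac{1-s_k}{s_k}\,\gamma_1\dotsb\gamma_{k-1}.
\]
For example, the maps $1/(3+2z)$, $1/(2z-3)$ and $1/(3-2z)$ considered in \cite{JS} each have $s=\tfrac25$ and $\gamma=\tfrac12$. Any sequence of them with $\alpha_n=\beta_{n+1}$ for every $n$ satisfies $1/r_n=4-3/2^n$, so its limit disc has radius $\tfrac14$.

\section{Rapid escape and convergence}

In this section we prove Theorems~\ref{escape} and~\ref{converge}. We write $F_n(z)=(a_nz+b_n)/(c_nz+d_n)$, where $a_nd_n-b_nc_n=1$. Then $|c_n|<|d_n|$ and $|F_n'(0)|=1/|d_n|^2$.

\begin{lemma}\label{sum}
Under the hypotheses of Theorem~\ref{escape}, we have $\sum_{n=0}^\infty|F_n'(0)|\leq8/(1-\delta)$.
\end{lemma}

\begin{proof}
Choose $\eta\in\partial\D$ such that the centre of $f_{n+1}(\D)$ is a nonnegative multiple of $\eta$. Let $E$ be the open disc that has the segment $[-\eta,-\delta\eta]$ as a diameter. It has radius $(1-\delta)/2$, lies in $\D$, and does not meet $f_{n+1}(\D)$. Therefore $F_n(E)$ and $F_{n+1}(\D)$ are disjoint discs in $F_n(\D)$, so the sum of their radii is at most $r_n$. By \eqref{radius},
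\[
r_n-r_{n+1}\geq\rad F_n(E)\geq\frac{(1-\delta)/2}{(|c_n|+|d_n|)^2}\geq\frac{1-\delta}{8}\,|F_n'(0)|.
\]
Now sum over $n$, noting that $r_0=1$.
\end{proof}

The standard formula for the action on $\mathbb{H}^3$ (see \cite[Section~4.1]{Be1983}) gives
\[
F_n(j)=\frac{a_n\overline{c_n}+b_n\overline{d_n}+j}{|c_n|^2+|d_n|^2}=F_n(0)+\frac{\overline{c_n}/d_n+j}{|c_n|^2+|d_n|^2},
\]
and hence
\begin{equation}\label{height}
|F_n(j)-F_n(0)|=\frac{1}{|d_n|\sqrt{|c_n|^2+|d_n|^2}}\leq|F_n'(0)|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{escape}]
By \eqref{height}, the height $t_n$ of $F_n(j)$ above $\mathbb{C}$ is at most $|F_n'(0)|$. As $\rho(j,F_n(j))\geq-\log t_n$, we have $\exp(-\rho(j,F_n(j)))\leq|F_n'(0)|$, and Lemma~\ref{sum} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converge}]
Since there are only finitely many maps $f_n$, Lemma~\ref{sum} applies, and the number $\mu=\max_n|f_n(0)|$ is less than $1$. From \eqref{difference} we obtain
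\begin{equation}\label{local}
|F_n(z)-F_n(0)|\leq\frac{|F_n'(0)|}{1-|z|},\quad\text{for }z\in\D.
\end{equation}
Choosing $z=f_{n+1}(0)$, we see that $\sum|F_{n+1}(0)-F_n(0)|<+\infty$, so $(F_n(0))$ converges to a point $q$ in $\overline{\D}$. As $F_n'(0)\to0$, inequalities \eqref{height} and \eqref{local} show that $(F_n)$ converges to $q$ ideally, and uniformly on compact subsets of $\D$.

Next let $K$ be a compact subset of $\overline{\D}\setminus X$. A map $f$ in $\mathcal{G}$ sends each point of $\overline{\D}\setminus X$ into $\D$, so $L=\bigcup_{f\in\mathcal{G}}f(K)$ is a compact subset of $\D$. For large $n$ we have $f_n\in\mathcal{G}$, and hence $F_n(K)\subset F_{n-1}(L)$. Thus $F_n\to q$ uniformly on $K$.

Last, let $x\in X$. If $(F_n)$ is of limit-point type, then $|F_n(x)-F_n(0)|\leq2r_n\to0$, so $F_n(x)\to q$. Suppose instead that it is of limit-disc type. As in the proof of Theorem~\ref{tangent}, there is a point $p$ such that $F_n(\alpha_n)=p$ and $|\alpha_n|=1$ for large $n$. Since $\alpha_n=x$ infinitely often, it is enough to prove that $q\neq p$. For large $n$ and $z\in\D$, equation \eqref{difference} gives
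\[
\frac{1}{F_n(z)-p}=\frac{1}{F_n'(\alpha_n)(z-\alpha_n)}+c_n(c_n\alpha_n+d_n).
\]
Comparing the values at $z=f_{n+1}(0)$ and $z=0$, we find that
\[
\left|\frac{1}{F_{n+1}(0)-p}-\frac{1}{F_n(0)-p}\right|\leq\frac{2}{(1-\mu)\,|F_n'(\alpha_n)|}.
\]
The right-hand side is summable, by \eqref{product} and condition (ii). Therefore $1/(F_n(0)-p)$ remains bounded as $n\to\infty$, and so $q\neq p$.
\end{proof}

\end{document}
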